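\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Db}{\operatorname{D^b}}
\newcommand{\Th}{\mathbf{Th}}
\newcommand{\spec}{\operatorname{Spec}_{\triangle}}
\newcommand{\bspec}{\operatorname{Spec}_{\otimes}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
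\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Prime thick subcategories via Schur's lemma]
{Prime thick subcategories on elliptic curves\\ via Schur's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hirano and Ouchi that describes the
Matsui spectrum of an elliptic curve. The thick subcategories are classified
directly on the curve, by combining Schur's lemma with Riemann--Roch and Serre
duality. Fourier--Mukai transforms are needed only to express the answer in its
original form.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Balmer \cite{balmer} recovered a variety from the prime ideals of its tensor
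triangulated category of perfect complexes. Matsui \cite{matsui} found a notion
of prime that needs no tensor product, and so attached a space $\spec\cT$ to
every triangulated category $\cT$. Hirano and Ouchi \cite{ho} computed this space
for the derived category of an elliptic curve.

Their proof, the only one we know in the literature, moves a given prime into
the torsion sheaves on a moduli space. It uses the semistability of
indecomposable bundles and the description of their Fourier--Mukai transforms
\cite{hp}, together with the theorem of Elagin and Lunts that a proper thick
subcategory on a curve is torsion or torsion free \cite[Corollary 4.2]{el}. The
transformed prime is shown to be an ideal by Orlov's theorem on generators
\cite{orlov}, and is then identified by Matsui's comparison of the two kinds of
primes and by Balmer's theorem. The same reduction to torsion sheaves is used for
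finitely generated subcategories in \cite[Proposition 4.8]{el}.

\subsection{Results}
We show that no such reduction is necessary. Fix an elliptic curve $X$ over an
algebraically closed field $k$, and let $I$ be the set of pairs $(r,d)$ of
coprime integers with $r>0$. The statement of the theorem involves the following
classical data \cite{atiyah,hp}. For $(r,d)\in I$, the moduli space $M(r,d)$ of
semistable sheaves of rank $r$ and degree $d$ is a smooth projective curve, and
the sheaves $E_z$ corresponding to its closed points $z$ are stable. A universal
family gives an equivalence
\begin{equation}\label{eq:FM}
\Phi_{r,d}\colon\Db(M(r,d))\xrightarrow{\ \sim\ }\Db(X),
\qquad \Phi_{r,d}(k(z))\cong E_z.
\end{equation}
For a point $y$ of a curve $Y$, put
$\cS_Y(y):=\{F\in\Db(Y)\mid y\notin\Supp F\}$, and set
\[
M_{r,d}:=\{\Phi_{r,d}(\cS_{M(r,d)}(y))\mid y\in M(r,d)\}.
\]

\begin{thm}[{\cite[Theorem 1.1]{ho}}; Theorem \ref{thm:main} below]
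\label{thm:intro}
The Matsui spectrum of $X$ decomposes, as a set and as a topological space, as
\[
\spec\Db(X)=\bspec\Db(X)\sqcup\bigsqcup_{(r,d)\in I}M_{r,d}.
\]
\end{thm}

The proof rests on one formula. For coherent sheaves $E$ and $F$ on $X$,
Riemann--Roch and the Serre duality $\Ext^1(E,F)\cong\Hom(F,E)^*$ give
\begin{equation}\label{eq:RR}
\dim\Hom(E,F)-\dim\Hom(F,E)=\rk E\deg F-\rk F\deg E.
\end{equation}
Consider the nonzero sheaves of a thick subcategory that are minimal under
inclusion. By Schur's lemma the left side vanishes for any two of them, so they
all have the same slope. The formula also shows that they are stable. This leads
to a bijection between thick subcategories other than $\Db(X)$ and sets of stable
sheaves of one slope (Theorem \ref{thm:thick}). The primes are the sets that
omit at most one stable sheaf of that slope.

None of the results listed above as inputs of \cite{ho} is assumed. Only the
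dichotomy of Elagin and Lunts still plays a role, and we prove it in a few lines
within Lemma \ref{lem:generate}. The equivalence \eqref{eq:FM} enters only in
Lemma \ref{lem:pieces}, where the answer is matched with the definition of
$M_{r,d}$. As a result, Theorem \ref{thm:thick} holds for curves of genus one
over any field.

Several ideas below come from earlier work. Generating a thick subcategory on a
curve by its minimal sheaves, using rank or length, is due to Elagin and Lunts
\cite{el,elagin}; the general mechanism goes back to Ringel \cite{ringel} and
Br\"uning \cite{bruning}. The stability of simple sheaves on an elliptic curve is
classical (see \cite[Section 2]{bk}). A description of all thick subcategories by
the method of \cite{ho} was noticed by Matsui \cite[Remark 4.15]{ho}. Pirozhkov
\cite{pirozhkov} proves the related result that a non-semistable object on a
complex curve of genus one is a classical generator. Our contribution is the
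observation that \eqref{eq:RR}, applied to minimal sheaves, replaces the whole
reduction to torsion sheaves and tensor ideals.

\subsection{Notation and Convention}
\begin{itemize}
\item Curves are smooth, projective and connected. Their points include the
generic point, and $k(x)$ is the skyscraper sheaf at a closed point $x$.
\item Sheaves are coherent, and $\Db(Y)$ is the bounded derived category of
sheaves on $Y$. Tensor products are derived.
\item We write $\gen{\Sigma}$ for the smallest thick subcategory containing a set
of objects $\Sigma$, and $\hom(E,F)$ for $\dim_k\Hom(E,F)$.
\end{itemize}

\section{Spectra of thick subcategories}

This section fixes the definitions of the two spectra.

\subsection{Matsui spectrum}
Let $\cT$ be an essentially small triangulated category. Its thick subcategories,
that is, its full triangulated subcategories closed under direct summands, form a
poset $\Th(\cT)$. We give $\Th(\cT)$ the topology whose closed sets are
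\[
\mathsf Z(\cE):=\{\cC\in\Th(\cT)\mid\cC\cap\cE=\emptyset\},
\]
where $\cE$ is any collection of objects. An exact equivalence preserves both the
order and the topology.

\begin{dfn}[\cite{matsui}]
We call $\cP\in\Th(\cT)$ \emph{prime} if exactly one of the thick subcategories
strictly containing $\cP$ is minimal among them. The primes form the subspace
$\spec\cT\subseteq\Th(\cT)$.
\end{dfn}

\subsection{Balmer spectrum}
Let $Y$ be a curve.

\begin{dfn}[\cite{balmer}]
A thick subcategory $\cP\neq\Db(Y)$ is a \emph{prime ideal} if, for all
$A,B\in\Db(Y)$, we have $A\otimes B\in\cP$ exactly when $A\in\cP$ or $B\in\cP$.
The prime ideals form the subspace $\bspec\Db(Y)\subseteq\Th(\Db(Y))$.
\end{dfn}

Each $\cS_Y(y)$ is a prime ideal, because
$\Supp(A\otimes B)=\Supp A\cap\Supp B$. A sheaf whose support misses $y$ is
torsion, so it is an iterated extension of skyscrapers away from $y$. Hence
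\begin{equation}\label{eq:S}
\cS_Y(y)=\gen{\,k(z)\mid z\in Y\text{ closed},\ z\neq y\,}.
\end{equation}
The map $\cS_Y$ is a homeomorphism onto its image. Indeed, it is injective, and
the sets $\cS_Y^{-1}(\mathsf Z(\cE))=\bigcap_{F\in\cE}\Supp F$ are precisely the
closed subsets of $Y$.

\section{Thick subcategories on elliptic curves}

\subsection{Sheaves on curves}
We begin with some textbook facts. Every sheaf on a curve is the direct sum of a
torsion sheaf and a vector bundle. The groups $\Ext^n$ between sheaves vanish for
$n\geq2$, and so every object of $\Db(X)$ is the direct sum of its shifted
cohomology sheaves \cite[Corollary 3.15]{huybrechts}.

\begin{prop}\label{prop:wide}
A thick subcategory $\cC$ of $\Db(X)$ is generated by its sheaves. It contains
the kernel, cokernel and image of every morphism $f\colon E\to F$ between sheaves
in $\cC$.
\end{prop}

\begin{proof}
The splitting into cohomology sheaves gives the first claim. It also shows that
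the cone of $f$ is $(\ker f)[1]\oplus\coker f$. Finally, $\im f$ is the kernel of
$F\to\coker f$.
\end{proof}

The \emph{slope} of a nonzero sheaf $E$ is $\mu(E):=\deg E/\rk E$, read as
$\infty$ if $E$ is torsion. The sheaf $E$ is \emph{stable} (resp.\
\emph{semistable}) if $\mu(A)<\mu(E)$ (resp.\ $\mu(A)\leq\mu(E)$) for all
subsheaves $0\neq A\subsetneq E$. In positive rank these are the usual notions
for vector bundles. For $\lambda\in\bQ\cup\{\infty\}$, let $\St(\lambda)$ be the
set of isomorphism classes of stable sheaves of slope $\lambda$. Thus
$\St(\infty)$ consists of the skyscrapers $k(x)$.

\begin{prop}[cf.\ \cite{seshadri}]\label{prop:semistable}
The category $\cA_\lambda$ formed by $0$ and the semistable sheaves of slope
$\lambda$ is closed under kernels, cokernels and extensions. A nonzero morphism
between members of $\St(\lambda)$ is an isomorphism.
\end{prop}

\begin{proof}
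This is clear for $\lambda=\infty$. Otherwise put $\theta:=\deg-\lambda\rk$. Then
$E\in\cA_\lambda$ means that $\theta(E)=0$ and $\theta\leq0$ on subsheaves of
$E$. Since $\theta$ is additive, this condition passes to extensions. For
$f\colon E\to F$ in $\cA_\lambda$, the numbers $\theta(\ker f)$ and
$\theta(\im f)$ are nonpositive with sum zero, so both vanish. Hence
$\ker f\in\cA_\lambda$. Also $\coker f\in\cA_\lambda$, since
$\theta(B/\im f)=\theta(B)$ for $\im f\subseteq B\subseteq F$. If $E$ and $F$ are
stable and $f\neq0$, the same vanishing forces $\ker f=0$ and $\im f=F$.
\end{proof}

We use the genus of $X$ in two ways. First, \eqref{eq:RR} shows that for nonzero
sheaves $E$ and $F$,
\begin{equation}\label{eq:key}
\mu(E)\leq\mu(F)\iff\hom(E,F)\geq\hom(F,E).
\end{equation}
Second, Proposition \ref{prop:semistable} and Serre duality show that
\begin{equation}\label{eq:orth}
\Hom(E,F[n])=0\quad\text{for distinct $E,F\in\St(\lambda)$ and all $n\in\bZ$.}
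\end{equation}

\subsection{Classification of thick subcategories}
A \emph{set of stable sheaves of one slope} is a subset, possibly empty, of some
$\St(\lambda)$. The goal of this subsection is the following.

\begin{thm}\label{thm:thick}
The map $\Sigma\mapsto\gen{\Sigma}$ is an isomorphism of posets from the sets of
stable sheaves of one slope onto $\Th(\Db(X))\setminus\{\Db(X)\}$.
\end{thm}

Let $\cC$ be a thick subcategory of $\Db(X)$. Call a nonzero sheaf $E\in\cC$
\emph{minimal} if $0$ and $E$ are its only subsheaves lying in $\cC$. The next
lemma is the key step.

\begin{lem}\label{lem:schur}
The minimal sheaves of $\cC$ are stable, and they all have the same slope.
\end{lem}

\begin{proof}
Let $E$ and $F$ be minimal. A nonzero morphism between them is an isomorphism,
since its kernel and image lie in $\cC$. Hence $\hom(E,F)=\hom(F,E)$, and
\eqref{eq:key} gives $\mu(E)=\mu(F)$.

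Now let $0\neq A\subsetneq E$ be any subsheaf. Every nonzero endomorphism of $E$
is an isomorphism, so $\hom(E,A)=0<\hom(A,E)$. Then \eqref{eq:key} gives
$\mu(A)<\mu(E)$.
\end{proof}

\begin{lem}[cf.\ {\cite[Lemma 4.1, Theorem 4.4]{el}}, \cite{elagin}]
\label{lem:generate}
If $\cC\neq\Db(X)$, then $\cC$ is generated by its minimal sheaves.
\end{lem}

\begin{proof}
Suppose that $\cC$ contains both a nonzero torsion sheaf and a nonzero vector
bundle $V$. A nonzero torsion sheaf of least length in $\cC$ is minimal, so it is
a skyscraper $k(x)$ by Lemma \ref{lem:schur}. The exact sequences
\[
0\to V(-(n+1)x)\to V(-nx)\to k(x)^{\oplus\rk V}\to0
\]
show that $V(-nx)\in\cC$ for all $n\geq0$. Let $F$ be any sheaf. As $\cO_X(x)$ is
ample, $V^\vee\otimes F(nx)$ is globally generated for $n\gg0$, and we obtain
surjections
\[
V(-nx)^{\oplus m}\twoheadrightarrow V\otimes V^\vee\otimes F
\twoheadrightarrow F.
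\]
So every sheaf is a quotient of a sheaf in $\cC$. Applying this to the kernel of
the composite, we see that $F$ is the cokernel of a morphism between sheaves in
$\cC$. By Proposition \ref{prop:wide} we get $\cC=\Db(X)$, a contradiction.

The sheaves in $\cC$ are therefore all torsion or all locally free. If a nonzero
sheaf $E\in\cC$ is not minimal, it is an extension of two nonzero sheaves $A$ and
$E/A$ in $\cC$. Both have smaller length in the first case, and smaller rank in
the second. By induction, $E$ is an iterated extension of minimal sheaves.
\end{proof}

\begin{lem}\label{lem:recover}
If $\Sigma\subseteq\St(\lambda)$, then every stable sheaf $G\in\gen{\Sigma}$
belongs to $\Sigma$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:semistable} and the long exact cohomology sequence, the
complexes with all cohomology sheaves in $\cA_\lambda$ form a thick subcategory.
It contains $\Sigma$, so $G\in\St(\lambda)$. If $G\notin\Sigma$, then by
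\eqref{eq:orth} the thick subcategory
$\{F\mid\Hom(G,F[n])=0\text{ for all }n\}$ contains $\Sigma$. It then contains
$G$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:thick}]
By Lemma \ref{lem:recover}, $\gen{\Sigma}$ does not contain both $\cO_X$ and a
skyscraper, so it is not $\Db(X)$. By the same lemma,
$\gen{\Sigma}\subseteq\gen{\Sigma'}$ if and only if $\Sigma\subseteq\Sigma'$.
The map is surjective by Lemmas \ref{lem:schur} and \ref{lem:generate}.
\end{proof}

\begin{rem}
This proof uses no moduli space, no rational point and no hypothesis on $k$.
Theorem \ref{thm:thick} therefore holds for every smooth projective geometrically
connected curve of genus one over an arbitrary field.
\end{rem}

\subsection{Matsui spectrum of an elliptic curve}
We now read off the primes.

\begin{thm}\label{thm:main}
There is a decomposition into open and closed subsets
\[
\spec\Db(X)=\bspec\Db(X)\sqcup\bigsqcup_{(r,d)\in I}M_{r,d}.
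\]
\end{thm}

We first rewrite the right side in terms of stable sheaves. For
$\lambda\in\bQ\cup\{\infty\}$, put
\[
P_\lambda:=\{\gen{\Sigma}\mid\Sigma\subseteq\St(\lambda),\
\#(\St(\lambda)\setminus\Sigma)\leq1\}.
\]

\begin{lem}\label{lem:pieces}
The following statements hold.
\begin{itemize}
\item[$(1)$] $\bspec\Db(X)=\cS_X(X)=P_\infty$.
\item[$(2)$] For $(r,d)\in I$, we have
$\St(d/r)=\{E_z\mid z\in M(r,d)\text{ closed}\}$ and $M_{r,d}=P_{d/r}$.
\end{itemize}
\end{lem}

\begin{proof}
(1) By \eqref{eq:S}, $P_\infty=\cS_X(X)\subseteq\bspec\Db(X)$. Conversely, a
prime ideal contains all skyscrapers with at most one exception, because
$k(x)\otimes k(x')=0$ for $x\neq x'$. So it lies in $P_\infty$ by Theorem
\ref{thm:thick}.

(2) Let $G\in\St(d/r)$. The nonzero object $\Phi_{r,d}^{-1}(G)$ is a direct sum
of shifted sheaves, so it has a nonzero morphism to some $k(z)[n]$. Thus
$\Hom(G,E_z[n])\neq0$, and $G\cong E_z$ by \eqref{eq:orth}. This proves the first
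equality. The second follows by applying $\Phi_{r,d}$ to \eqref{eq:S}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We go through the poset in Theorem \ref{thm:thick}. The category $\Db(X)$ is not
prime, as nothing lies above it. The zero subcategory is not prime, as
$\gen{\cO_X}$ and $\gen{k(x)}$ are distinct and both minimal above it.

Let $\emptyset\neq\Sigma\subseteq\St(\lambda)$. If $\Sigma=\St(\lambda)$, the
only thick subcategory strictly containing $\gen{\Sigma}$ is $\Db(X)$. Otherwise
the minimal ones are the $\gen{\Sigma\cup\{E\}}$, one for each
$E\in\St(\lambda)\setminus\Sigma$. So $\gen{\Sigma}$ is prime if and only if
$\#(\St(\lambda)\setminus\Sigma)\leq1$.

Each $\St(\lambda)$ is in bijection with the closed points of a curve, so the
sets $\Sigma$ occurring in $P_\lambda$ are nonempty. Since $\gen{\Sigma}$
determines $\Sigma$, and hence $\lambda$, we conclude that
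\[
\spec\Db(X)=\bigsqcup_{\lambda\in\bQ\cup\{\infty\}}P_\lambda.
\]
Here $P_\lambda=\spec\Db(X)\setminus\mathsf Z(\St(\lambda))$ by Lemma
\ref{lem:recover}. All the pieces are therefore open, and so all are closed. As
$(r,d)\mapsto d/r$ is a bijection from $I$ to $\bQ$, Lemma \ref{lem:pieces}
finishes the proof.
\end{proof}

\end{document}
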